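# Exact phase-dependent fluctuations of Λ-atom resonance fluorescence: origin of the time asymmetry and squeezing beyond the two-level limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the amplitude-intensity correlation and the squeezing spectrum of the probe fluorescence of a Λ-type three-level atom, for arbitrary laser intensities and detunings. The correlation is time-symmetric in all quadratures if and only if the atom cannot decay through the control transition. As coherent population trapping is approached, the correlation diverges, and its third-order part keeps a finite share however weakly the atom is excited. The out-of-phase quadrature is spectrally squeezed whenever the atom fluoresces. Next to the dark resonance, squeezing approaches 50% (3 dB) when probe decay dominates. We prove that this is the optimum for an isolated, resolved sideband, and that a coherently driven two-level atom in ordinary vacuum never exceeds 1/3.

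## I. Introduction

A Λ-type three-level atom driven at two-photon resonance falls into a superposition of its lower states and stops radiating. This is coherent population trapping (CPT) [1]. A small two-photon detuning restores a faint fluorescence with large fluctuations, and the regime is accessible with a single trapped ion [2].

The best known phase-dependent property of resonance fluorescence is squeezing [3,4]. For a resonantly driven two-level atom, the zero-frequency noise falls at best about 28% below shot noise. Squeezing from Λ atoms has been studied in the variance and in the spectrum [5–8], and from dense media near CPT [9,10]. Stronger squeezing from one emitter has been predicted with extra resources, such as a squeezed reservoir [11] or a cavity [12].

Conditional homodyne detection (CHD) goes one order higher by correlating a photon count with a field quadrature [13,14]. This correlation need not be even in the delay, and its asymmetry signals non-Gaussian fluctuations and broken detailed balance [15]. It is symmetric for a two-level atom, whereas large asymmetries have been computed for ladder and V-type atoms [16,17]. Non-Gaussian CHD signals have also been found for a $J=1/2\to J'=1/2$ transition [18].

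The closest work to ours is by de los Santos-Sánchez and Castro-Beltrán [19]. They solved the Λ atom numerically for parameters of a $^{138}\mathrm{Ba}^+$ ion near CPT. They found an asymmetric correlation dominated by third-order fluctuations, violations of the usual CHD inequalities, and little squeezing. They related the asymmetry to competition between transitions, and the third-order dominance to saturation.

Here we solve the same model exactly. We obtain a necessary and sufficient condition for the asymmetry and the limiting form of the correlation at CPT. We establish non-classicality for all parameters by a criterion that remains valid for non-Gaussian light. We also show that this atom, with no added resource, can squeeze more strongly than any driven two-level atom. To our knowledge these results are new. All numbers we derive are evaluations of closed formulas.

Section II presents the model and its steady state. Section III treats the amplitude-intensity correlation, and Section IV the spectra. Section V concludes, and two appendices supply the remaining calculations.

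## II. Model

### A. Atom-Laser Interaction

The excited state $|e\rangle$ is coupled to $|a\rangle$ by the probe laser and to $|b\rangle$ by the control laser. The Rabi frequencies are $\Omega_j=2g_j>0$, the detunings are $\Delta_j$, and the decay rates are $\gamma_a>0$ and $\gamma_b\ge0$. We write $\sigma_{jk}=|j\rangle\langle k|$ and

$$\gamma=\gamma_a+\gamma_b,\quad \beta_j=\gamma_j/\gamma,\quad \delta=\Delta_a-\Delta_b,\quad z=\Delta_a-i\gamma/2 .$$

After a constant shift of the energy, the master equation of Ref. [19] reads

$$\begin{aligned}\dot\rho&=\mathcal L\rho=-i(K\rho-\rho K^\dagger)+\gamma\rho_{ee}R,\\ K&=\delta\,\sigma_{bb}+z\,\sigma_{ee}+\sum_{j=a,b}g_j(\sigma_{ej}+\sigma_{je}),\end{aligned}\tag{1}$$

where $R=\beta_a\sigma_{aa}+\beta_b\sigma_{bb}$ is the state just after an emission. Between emissions the atom evolves with $U(t)=e^{-iKt}$.

We assume $\delta\ne0$ and treat $\delta\to0$ as a limit. Every eigenvector of $K$ then has a component on $|e\rangle$, so $U(t)$ decays exponentially. Integrating the time derivatives of $U^\dagger U$ and $UU^\dagger$ gives

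$$\gamma\int_0^\infty U^\dagger\sigma_{ee}U\,dt=\gamma\int_0^\infty U\sigma_{ee}U^\dagger\,dt=\mathbb 1 .\tag{2}$$

We use the renewal description of fluorescence [20]. A tilde denotes the Laplace transform with variable $\lambda$. For any two matrices $F$ and $Z$, define

$$(F|Z)=\int_0^\infty e^{-\lambda t}\,\mathrm{Tr}[F\,UZU^\dagger]\,dt .\tag{3}$$

The last term of $\mathcal L$ has rank one, so the sum over emissions is a geometric series:

$$\int_0^\infty e^{-\lambda\tau}\,\mathrm{Tr}[F e^{\mathcal L\tau}Z]\,d\tau=(F|Z)+\frac{\gamma\,(F|R)(\sigma_{ee}|Z)}{1-\tilde w}.\tag{4}$$

Here $\tilde w=\gamma(\sigma_{ee}|R)$ is the transform of $w=\gamma_aP_a+\gamma_bP_b$, with $P_j=|U_{ej}|^2$.

By Eq. (2), $w$ is a probability density, so $\tilde w(i\omega)\neq1$ for real $\omega\ne0$. Hence $\mathcal L$ has no nonzero imaginary eigenvalue, and the atom relaxes to a steady state.

### B. Role of Coherent Population Trapping

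From now on $\rho$ is the steady state, $\sigma=\sigma_{ae}$, $p=\rho_{ee}$ and $\alpha=\langle\sigma\rangle=\rho_{ea}$. The steady state is well known [1,21], but we need it in a factorized form, of the kind familiar from cooperative fluorescence [22].

Let $B_a=g_aK^{-1}$ and $B_b=g_b(K-\delta)^{-1}$. In the basis $(a,b,e)$,

$$B_a=\begin{pmatrix}m_a&-x_b&1\\-x_b&x_a&0\\1&0&0\end{pmatrix},\qquad B_b=\begin{pmatrix}-x_b&x_a&0\\x_a&m_b&1\\0&1&0\end{pmatrix},\tag{5}$$

with $x_j=g_j/\delta$, $m_a=(g_bx_b-z)/g_a$ and $m_b=(\delta-z-g_ax_a)/g_b$. These matrices commute with $U$ and satisfy $B_j|e\rangle=B_j^\dagger|e\rangle=|j\rangle$.

Stationarity means $\rho=\gamma p\int_0^\infty URU^\dagger dt$. Equation (2) therefore gives the unique solution

$$\rho=p\,(\beta_aB_aB_a^\dagger+\beta_bB_bB_b^\dagger).\tag{6}$$

With $N_a=2+x_a^2+2x_b^2+|m_a|^2$ and $N_b=2+2x_a^2+x_b^2+|m_b|^2$, it follows that

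$$\frac1p=\beta_aN_a+\beta_bN_b,\qquad \alpha=p(\beta_am_a^*+\beta_bx_a),\qquad \mathrm{Im}\,\alpha=-\frac{\gamma_ap}{2g_a}.\tag{7}$$

To describe the vicinity of CPT, set $g^2=g_a^2+g_b^2$, $s=g_a/g$ and $c=g_b/g$. The dark and bright states are $|u\rangle=c|a\rangle-s|b\rangle$ and $|v\rangle=s|a\rangle+c|b\rangle$. An emission leaves the atom bright with probability

$$q=\beta_as^2+\beta_bc^2<1 .$$

Expanding Eqs. (6) and (7) gives $\rho=|u\rangle\langle u|+O(\delta)$, $\rho_{eb}=-s\alpha/c+O(\delta^2)$, and

$$p=\frac{s^2c^2\delta^2}{g^2(1-q)}+O(\delta^3),\qquad \alpha=\frac{sc^2\delta}{g}+O(\delta^2).\tag{8}$$

## III. Amplitude-Intensity Correlation

CHD correlates a probe photon with the quadrature $\sigma_\phi=(e^{i\phi}\sigma+e^{-i\phi}\sigma^\dagger)/2$, whose mean is $\alpha_\phi=\mathrm{Re}(e^{i\phi}\alpha)$. For $\tau\ge0$ and $\alpha_\phi\neq0$, the regression formula gives the two branches of the normalized correlation [17,19] as

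$$\begin{gathered}h_\phi(\pm\tau)=\mathrm{Re}[e^{i\phi}G_\pm(\tau)]/\alpha_\phi,\\ G_+=\mathrm{Tr}[\sigma\, e^{\mathcal L\tau}\sigma_{aa}],\qquad G_-=\mathrm{Tr}[\sigma_{ee}\,e^{\mathcal L\tau}(\sigma\rho)]/p .\end{gathered}\tag{9}$$

The negative branch involves the steady state, but Eq. (6) eliminates it. Since $\langle e|B_jB_j^\dagger U^\dagger|e\rangle=\langle j|U^\dagger|j\rangle$, we have

$$\langle e|\rho\,U^\dagger|e\rangle=p\,(\beta_aU_{aa}^*+\beta_bU_{bb}^*).$$

Define $Q_j=U_{ej}U_{aj}^*$ and $Q'=U_{ea}U_{bb}^*$. Equation (4) now yields

$$\tilde G_+=\frac{\tilde Q_a+\gamma_b(\tilde P_a\tilde Q_b-\tilde P_b\tilde Q_a)}{1-\tilde w},\qquad \tilde G_-=\frac{\tilde Q_a+\beta_b(\tilde Q'-\tilde Q_a)}{1-\tilde w}.\tag{10}$$

These expressions are exact and involve only the $3\times3$ propagator $U$.

### A. Time-asymmetry and Non-Gaussianity

For $\gamma_b=0$ the two branches in Eq. (10) coincide, whatever the laser intensities and detunings.

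For $\gamma_b>0$ we expand at short delays. We have $P_j=O(\tau^2)$ and $Q_j=O(\tau)$, so the convolutions in Eq. (10) begin at order $\tau^4$. Thus

$$G_+-G_-=\beta_bU_{ea}(U_{aa}-U_{bb})^*+O(\tau^4).$$

The two factors are

$$\begin{aligned}U_{ea}&=-ig_a\tau-\tfrac12g_az\tau^2+O(\tau^3),\\ (U_{aa}-U_{bb})^*&=-i\delta\tau+\tfrac12(\delta^2+g_b^2-g_a^2)\tau^2+O(\tau^3),\end{aligned}$$

and therefore

$$G_+-G_-=\beta_bg_a\left\{-\delta\tau^2+\left[\frac{\gamma\delta}{2}+i(\delta\Delta_b+g_a^2-g_b^2)\right]\frac{\tau^3}{2}\right\}+O(\tau^4).\tag{11}$$

Consequently, **the correlation is time-symmetric in all quadratures if and only if $\gamma_b=0$.** When $\gamma_b>0$, every quadrature with $\cos\phi\neq0$ is asymmetric at order $\tau^2$. The $\pi/2$ quadrature is asymmetric at order $\tau^3$ unless $\delta\Delta_b=g_b^2-g_a^2$. Section IV shows that it is always asymmetric close enough to CPT.

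Competition between two driven transitions is thus insufficient to produce the asymmetry in this atom. A second decay channel is required. This has a simple interpretation. With one channel, each interval between emissions contributes the same function $U_{ea}$ to the amplitude of a photon record, so the order of the intervals is irrelevant. With two channels, an interval contributes $U_{ea}$ or $U_{eb}$ according to the photon that opened it, which distinguishes the two directions of time. Related symmetries of selected correlations arise from hidden time reversal [23].

We next let $\delta\to0$ with the other parameters fixed. In the time domain, Eq. (10) consists of renewal equations whose kernels and sources are continuous in $\delta$. Hence $G_\pm(\tau)$ have finite limits $G^0_\pm(\tau)$.

At $\delta=0$ the dark state decouples. In terms of the two-level functions $f=U_{ev}$, $P=|f|^2$ and $Q=fU_{vv}^*$, we have $P_a=s^2P$, $P_b=c^2P$ and

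$$Q_a=s(c^2f+s^2Q),\quad Q_b=sc^2(Q-f),\quad Q'=s(s^2f+c^2Q).$$

Substitution in Eq. (10) gives

$$\tilde G_+^0=s\,\frac{c^2(1-\gamma_b\tilde P)\tilde f+s^2\tilde Q}{1-q\gamma\tilde P},\qquad \tilde G_-^0=s\,\frac{(1-q)\tilde f+q\tilde Q}{1-q\gamma\tilde P},\tag{12}$$

where $\tilde f=-ig/(\lambda^2+iz\lambda+g^2)$.

The conditional field stays finite while the mean field vanishes. By Eqs. (7) and (8), the correlation diverges as

$$\begin{aligned}\delta\;h_\phi(\pm\tau)&\to\frac{g\,\mathrm{Re}[e^{i\phi}G_\pm^0(\tau)]}{sc^2\cos\phi}\qquad(\cos\phi\ne0),\\ \delta^2\,h_{\pi/2}(\pm\tau)&\to-\frac{2g^3(1-q)}{\gamma_asc^2}\,\mathrm{Im}\,G_\pm^0(\tau).\end{aligned}\tag{13}$$

To identify the non-Gaussian part, we use the splitting $h_\phi=1+h_\phi^{(2)}+h_\phi^{(3)}$ of Refs. [17,19] in powers of $\Delta\sigma=\sigma-\alpha$. It corresponds to $G_+=\alpha+G^{(2)}+G^{(3)}$, with

$$G^{(2)}=\left[\alpha^*\langle\Delta\sigma(\tau)\Delta\sigma(0)\rangle+\alpha\langle\Delta\sigma^\dagger(0)\Delta\sigma(\tau)\rangle\right]/p .$$

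From Section II B, $\sigma\rho-\alpha\rho=(\alpha s/c)|v\rangle\langle u|+O(\delta^2)$. To first order this evolves without emissions into $(\alpha s/c)U|v\rangle\langle u|$. Hence

$$\langle\Delta\sigma(\tau)\Delta\sigma(0)\rangle=\alpha sf(\tau)+O(\delta^2),\qquad \langle\Delta\sigma^\dagger(\tau)\Delta\sigma(0)\rangle=O(\delta^2),\tag{14}$$

and

$$G^{(2)}\to sc^2(1-q)f,\qquad G^{(3)}\to G_+^0-sc^2(1-q)f .\tag{15}$$

At short delays $G_+^0\simeq sf$, so the third-order share of the limiting signal is $1-c^2(1-q)$. This share is positive and independent of $g/\gamma$ and of the one-photon detuning. **Near CPT the fluorescence remains non-Gaussian at arbitrarily small excitation.** Saturation is not needed.

### B. Non-classicality

The usual CHD inequalities, such as $0\le h_\phi(0)-1\le1$, were obtained for negligible third-order fluctuations [13,14]. Outside that regime they fail even for classical light.

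For example, let a real classical field switch randomly at a total rate $\kappa$ between the values $2$ and $-1$, with stationary probabilities $r$ and $1-r$. Then

$$h(\tau)=1+[h(0)-1]e^{-\kappa|\tau|},\qquad h(0)=\frac{9r-1}{9r^2-1},$$

and $h(0)$ takes every real value as $r$ varies. Large excursions, a zero at $\tau=0$, or a negative CHD spectrum therefore do not certify non-classicality by themselves. General criteria involve further moments [24].

We use the spectrum of squeezing, normalized as in Ref. [19]:

$$S_\phi(\omega)=4\gamma_a\,\mathrm{Re}\int_0^\infty\! d\tau\cos\omega\tau\left[e^{2i\phi}\langle\Delta\sigma(\tau)\Delta\sigma(0)\rangle+\langle\Delta\sigma^\dagger(\tau)\Delta\sigma(0)\rangle\right].\tag{16}$$

The homodyne noise relative to shot noise is $1+\eta S_\phi$, where $\eta$ is the overall efficiency. For any stationary classical field, Gaussian or not, $S_\phi$ is a power spectrum and cannot be negative.

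The initial slopes of the two correlations in Eq. (16) are the $ea$ and $ae$ elements of $\mathcal L(\sigma\rho)$. The first is $-ig_a\alpha$. The second is $i(\rho K^\dagger)_{ee}$, whose real part is $(\mathcal L\rho)_{ee}/2=0$. Integration by parts and Eq. (7) then give

$$S_\phi(\omega)=-\frac{4\gamma_ag_a\,\mathrm{Im}(\alpha e^{2i\phi})}{\omega^2}+O(\omega^{-4}),\qquad S_{\pi/2}(\omega)=-\frac{2\gamma_a^2\,p}{\omega^2}+O(\omega^{-4}).\tag{17}$$

Since $p>0$ for $\delta\ne0$, **the wings of the $\pi/2$ spectrum are squeezed whenever the atom fluoresces.** The effect can be small, but it proves phase-dependent non-classicality for all laser intensities, detunings and branching ratios.

## IV. Quadrature Spectra

We begin with the spectra of the two CHD branches,

$$S_\phi^{\pm}(\omega)=4\gamma_ap\int_0^\infty\cos\omega\tau\,[h_\phi(\pm\tau)-1]\,d\tau ,$$

and the corresponding splitting $S^+_\phi=S^{(2)}_\phi+S^{(3)}_\phi$. By Eq. (7),

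$$S^\pm_{\pi/2}(0)=-8g_a\,\mathrm{Im}\int_0^\infty(G_\pm-\alpha)\,d\tau .$$

Appendix A shows that the limit $\delta\to0$ may be taken inside the integral. We need three values: $\gamma\tilde P(0)=1$, $\tilde f(0)=-i/g$, and $\mathrm{Im}\,\tilde Q(0)=-1/(2g)$. The last follows from $d|U_{vv}|^2/dt=2g\,\mathrm{Im}\,Q$. Equations (12) and (15) give

$$\begin{gathered}S^+_{\pi/2}(0)\to\frac{4s^2(2\beta_ac^2+s^2)}{1-q},\qquad S^{(2)}_{\pi/2}(0)\to8s^2c^2(1-q),\\ S^-_{\pi/2}(0)-S^+_{\pi/2}(0)\to\frac{4s^2\beta_b}{1-q}.\end{gathered}\tag{18}$$

These limits depend only on $\Omega_a/\Omega_b$ and $\gamma_a/\gamma_b$. For the ratios $1.12/2.15$ and $14.7/5.4$ used in Ref. [19], they are $S^+\approx1.84$, $S^-\approx2.20$ and $S^{(2)}\approx0.85$. The third order supplies 54% of $S^+$, although the excited-state population tends to zero.

We now turn to squeezing. Inserting Eq. (14) in Eq. (16) gives

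$$S_\phi(0)=\frac{4\gamma_as^2c^2}{g^2}\,\delta\,\sin2\phi+O(\delta^2).\tag{19}$$

Squeezing is thus of first order in $\delta$, while the intensity is of second order. This is the single-atom counterpart of the detuning-induced squeezing of CPT media [9,10]. At zero frequency it is strongest for $\phi=\pm\pi/4$. Its leading term vanishes for the phases $0$ and $\pi/2$ examined in Ref. [19].

To find how deep the squeezing can be, we need the full spectrum. Let $X=2\sigma_\phi$ and $Y=e^{i\phi}\sigma\rho+e^{-i\phi}\rho\sigma^\dagger$. For $\omega\neq0$ the mean field adds only an imaginary term to Eq. (4), so

$$S_\phi(\omega)=2\gamma_a\,\mathrm{Re}\left[(X|Y)+\frac{\gamma(X|R)(\sigma_{ee}|Y)}{1-\gamma(\sigma_{ee}|R)}\right]_{\lambda=-i\omega}.\tag{20}$$

Suppose that $K$ has distinct eigenvalues $\kappa_k$. It is a symmetric matrix, so we normalize its eigenvectors $|k\rangle=(a_k,b_k,e_k)^T$ by $a_k^2+b_k^2+e_k^2=1$. Then

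$$(F|Z)=\sum_{k,l=1}^3\frac{\langle l|F|k\rangle\,Z_{kl}}{\lambda+i(\kappa_k-\kappa_l^*)},\qquad Z_{kl}=|k\rangle^TZ\,|l\rangle^* .\tag{21}$$

The eigenvalues of $B_a$ and $B_b$ are $a_k/e_k$ and $b_k/e_k$. With $r_k=\beta_aa_k^2+\beta_bb_k^2$, Eq. (6) gives all the required elements:

$$\begin{aligned}\langle l|X|k\rangle&=e^{i\phi}a_l^*e_k+e^{-i\phi}e_l^*a_k,&\quad \langle l|\sigma_{ee}|k\rangle&=e_l^*e_k,\\ Y_{kl}&=p\left(e^{i\phi}\frac{a_kr_l^*}{e_l^*}+e^{-i\phi}\frac{a_l^*r_k}{e_k}\right),& R_{kl}&=\beta_aa_ka_l^*+\beta_bb_kb_l^* .\end{aligned}\tag{22}$$

Consider first resolved sidebands, that is, $\gamma\to0$ at fixed lasers and branching ratio. The eigenvectors become real dressed states with energies $E_k$, and $\kappa_k=E_k-i\gamma e_k^2/2+O(\gamma^2)$. By Eq. (6), their populations are $\pi_k=pr_k/e_k^2$.

We call the sideband at $E_1-E_2$ *isolated* if no other pair of dressed states has that spacing. This can fail only when the three energies are equally spaced. At $\omega=E_1-E_2+\gamma\nu$, only the term $(k,l)=(1,2)$ of Eq. (21) then survives in Eq. (20), which becomes

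$$S_\phi=2\beta_a\,\mathrm{Re}\,\frac{A_1^2\pi_2+A_2^2\pi_1+A_1A_2(\pi_2e^{2i\phi}+\pi_1e^{-2i\phi})}{\Gamma-i\nu}.\tag{23}$$

Here $A_1=a_1e_2$, $A_2=a_2e_1$ and $\Gamma=(e_1^2+e_2^2)/2-e_1e_2R_{12}$. Dressed-state line shapes of this type are known [8]. We now optimize over all their parameters.

Define $W_1=r_1e_2^2$ and $W_2=r_2e_1^2$, so that $\pi_1/\pi_2=W_1/W_2$. Let

$$t=\frac{2\sqrt{\pi_1\pi_2}}{\pi_1+\pi_2}=\frac{2\sqrt{W_1W_2}}{W_1+W_2}\le1 .$$

Since $R$ is a density matrix, $r_1+r_2\le1$ and $R_{12}^2\le r_1r_2$. Therefore

$$2\Gamma-W_1-W_2\ \ge\ r_1e_1^2+r_2e_2^2-2R_{12}e_1e_2\ \ge\ 0,$$

and it follows that $\beta_a|A_1A_2|\le\sqrt{W_1W_2}\le t\,\Gamma$.

Write $(\Gamma-i\nu)^{-1}=\Gamma^{-1}e^{i\vartheta}\cos\vartheta$, with $|\vartheta|<\pi/2$. The two parts of the numerator in Eq. (23) are controlled by

$$\begin{aligned}A_1^2\pi_2+A_2^2\pi_1&\ge|A_1A_2|(\pi_1+\pi_2)\,t,\\ |\pi_2e^{i\vartheta}+\pi_1e^{-i\vartheta}|&=(\pi_1+\pi_2)\sqrt{1-t^2\sin^2\vartheta}.\end{aligned}$$

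Using $\pi_1+\pi_2\le1$, we obtain for every phase and every point of the line

$$\begin{aligned}-S_\phi&\le2t\cos\vartheta\left[\sqrt{1-t^2\sin^2\vartheta}-t\cos\vartheta\right]\\&=\frac{2t(1-t^2)}{t+\sqrt{t^2+(1-t^2)/\cos^2\vartheta}}\ \le\ 2t(1-t)\ \le\ \frac12 .\end{aligned}\tag{24}$$

**No isolated, resolved sideband is squeezed by more than 3 dB.**

This bound is approached next to the dark resonance. Keep the Rabi frequencies and decay rates fixed, and take

$$\epsilon=g/\Delta_a\to0^+,\qquad \delta=-g^2/\Delta_a .\tag{25}$$

This is the light-shifted Raman resonance that flanks the CPT dip [21]. With $c_\pm^2=(1\pm c)/2$, the two long-lived eigenvectors are, to leading order in each component,

$$|1\rangle=(c_+,\,-c_-,\,-\epsilon c_-)^T,\qquad |2\rangle=(c_-,\,c_+,\,-\epsilon c_+)^T .\tag{26}$$

Their splitting is $\omega_0=\mathrm{Re}(\kappa_1-\kappa_2)\simeq2gc\epsilon$, while their widths are of order $\gamma\epsilon^2$. Appendix A derives these statements and shows that Eq. (23) holds at $\omega_0$, with $\nu=0$ and an error $O(\epsilon)$.

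Writing $d=\beta_a-\beta_b$, the leading values are

$$A_{1,2}=-\epsilon c_\pm^2,\qquad r_{1,2}=\frac{1\pm dc}{2},\qquad \pi_{1,2}=\frac{2r_{1,2}\,c_\pm^2}{1+dc^2},\qquad \Gamma=\frac{\epsilon^2(2-ds^2)}{4}.$$

For $\phi=\pi/2$ the numerator of Eq. (23) factors as $(A_1-A_2)(A_1\pi_2-A_2\pi_1)$. Hence

$$S_{\pi/2}(\omega_0)=-\frac{4\beta_a\,d\,s^2c^2}{(1+dc^2)(2-ds^2)}+O(\epsilon).\tag{27}$$

Choosing $\Omega_a=\sqrt2\,\Omega_b$, that is, $c^2=1/3$, we arrive at

$$\boxed{\,S_{\pi/2}(\omega_0)\to-\frac{\beta_a(2\beta_a-1)}{(1+\beta_a)(2-\beta_a)}\,}\tag{28}$$

This equals $-1/2$ for $\beta_a=1$, so the bound (24) is sharp.

For comparison, Appendix B proves that a coherently driven two-level atom in ordinary vacuum obeys

$$S_\phi(\omega)\ge-1/3\tag{29}$$

for every drive strength, detuning, phase and frequency. **The Λ atom therefore surpasses every such two-level source when $\beta_a>(2+3\sqrt2)/7\approx0.892$.**

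Equation (28) gives 40% squeezing for $\beta_a=0.936$ and 49% for $\beta_a=0.995$. These are the branching fractions of the $P_{1/2}$ levels of Ca$^+$ and Yb$^+$ [25], treated here as ideal three-level atoms. For Ba$^+$ the same laser setting gives 15%. The figures refer to $\eta=1$. The squeezed band is also narrow, so any ground-state dephasing, which Eq. (1) omits, would have to be slow compared with $\gamma\epsilon^2$.

This advantage does not appear in the variance $V_\phi=p/2-\alpha_\phi^2$. Its minimum over $\phi$ is $\rho_{ee}/2-|\rho_{ea}|^2$, a concave function of $\rho$. By Eq. (6), it suffices to bound it on the two states $B_jB_j^\dagger/N_j$. For $j=b$ it is positive, because $2x_a^2<N_b$. For $j=a$, the inequality $|m_a|^2<N_a-2$ shows that it exceeds $2/N_a^2-1/(2N_a)\ge-1/32$. Thus $V_\phi>-1/32$, the two-level optimum [3], for all parameters.

## V. Conclusions

We have obtained exact expressions for both branches of the CHD correlation of a driven Λ atom. Its time asymmetry is caused by decay through the control transition and disappears exactly when that decay does. Near CPT the correlation diverges as $1/\delta$, or as $1/\delta^2$ in the $\pi/2$ quadrature. Its third-order share is then fixed by the intensity ratio and the branching ratio, and it survives far below saturation.

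The usual CHD inequalities cannot certify non-classicality in this regime, but the squeezing spectrum does so for all parameters. At the Raman resonance beside the dark state, squeezing approaches 3 dB when probe decay dominates, beyond the reach of a coherently driven two-level atom in ordinary vacuum. We have proved this value optimal for isolated, resolved sidebands. Whether overlapping lines can give more remains open.

## Appendix A: Limits of Correlations and Spectra

*Approach to CPT.* At $\delta=0$, the block of a density matrix on $\{|v\rangle,|e\rangle\}$ obeys a renewal equation whose kernel $q\gamma P$ has total weight $q<1$. This block decays, and so do its coherences with $|u\rangle$. Thus zero is a simple eigenvalue of $\mathcal L$, and all other eigenvalues have negative real parts.

By continuity this gap persists near $\delta=0$. For any matrix $Z$ that is smooth in $\delta$, both $e^{\mathcal L\tau}Z-\rho\,\mathrm{Tr}Z$ and its $\delta$-derivatives then decay exponentially, uniformly in $\delta$. This controls $G_+-\alpha$ and the remainders in Eq. (14).

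For the negative branch, take $Z=\delta\,\sigma\rho/p$, which is smooth by Eqs. (5) and (6). The function $\delta\,(G_--\alpha)$ vanishes at $\delta=0$, because $G_-$ has a finite limit. The mean value theorem then bounds $G_--\alpha$ by a fixed decaying exponential. Dominated convergence justifies Eqs. (18) and (19).

*Raman resonance.* Under Eq. (25), one eigenvalue of $K$ is $\kappa_3=z+O(\epsilon)$, with $|3\rangle=|e\rangle+O(\epsilon)$. For the other two, the eigenvalue equation gives $e_k=-g\langle v|k\rangle/(z-\kappa_k)$. On the lower states it reduces to the matrix

$$\delta\,\sigma_{bb}-\frac{g^2|v\rangle\langle v|}{z-\kappa_k}=g\epsilon\left[c\begin{pmatrix}c&-s\\-s&-c\end{pmatrix}-\mathbb 1\right]+O(\epsilon^2).$$

The leading term is nondegenerate. This gives $\kappa_{1,2}=g\epsilon(\pm c-1)+O(\epsilon^2)$ and Eq. (26), with relative errors $O(\epsilon)$. The widths follow from the identity $\mathrm{Im}\,\kappa_k=-\gamma|e_k|^2/(2\langle k|k\rangle)$.

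In Eq. (7), $\epsilon^2N_a\to2(1+c^2)/s^2$ and $\epsilon^2N_b\to2$. Hence

$$p=\frac{\epsilon^2s^2}{2(1+dc^2)}+O(\epsilon^3),$$

which yields the quoted values of $\pi_k=pr_k/e_k^2$.

At $\lambda=-i\omega_0$, the factors in Eq. (21) have the following orders. The entries for the matrix elements are upper bounds.

| $(k,l)$ | $X$ | $\sigma_{ee}$ | $Y$ | $R$ | Denominator |
|---|---|---|---|---|---|
| $(1,2)$ | $\epsilon$ | $\epsilon^2$ | $\epsilon$ | $1$ | $\epsilon^2$ |
| other $k,l\le2$ | $\epsilon$ | $\epsilon^2$ | $\epsilon$ | $1$ | $\epsilon$ |
| one index equal to 3 | $1$ | $\epsilon$ | $\epsilon^2$ | $\epsilon$ | $\epsilon^{-1}$ |
| $(3,3)$ | $\epsilon$ | $1$ | $\epsilon^5$ | $\epsilon^2$ | $1$ |

In each of the four brackets of Eq. (20), every other term is smaller than the order of the $(1,2)$ term by at least one power of $\epsilon$. Moreover, $1-\gamma(\sigma_{ee}|R)\to1-ds^2/2>0$. Equation (23) therefore holds with an error $O(\epsilon)$.

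## Appendix B: Bound for the Two-Level Atom

Remove the level $|b\rangle$ and set $\gamma=1$. The spectra of this system are known [4,26], and we rederive them in a form suited to the bound. Define

$$\zeta=\tfrac12-i\Delta_a,\quad E=|\zeta|^2\ge\tfrac14,\quad J=2g_a^2,\quad D=E+J,\quad \mu=J/D,\quad x=\omega^2 .$$

The steady state has $p=\mu/2$ and $\alpha=-ip\zeta/g_a$. The traceless matrix $Z=e^{\mathcal L\tau}(\sigma\rho-\alpha\rho)$ obeys

$$\begin{aligned}\dot Z_{ea}&=-\zeta^*Z_{ea}+2ig_aZ_{ee},\\ \dot Z_{ae}&=-\zeta Z_{ae}-2ig_aZ_{ee},\\ \dot Z_{ee}&=-Z_{ee}-ig_a(Z_{ae}-Z_{ea}),\end{aligned}$$

with initial values $-\alpha^2$, $2p^2$ and $-\alpha p$, respectively. With $\Phi(\lambda)=(\lambda+1)(\lambda^2+\lambda+E)+J(2\lambda+1)$, the solution is

$$\tilde Z_{ae}=\frac{2p^2}{\Phi}\left[(\lambda+1)^2+J\right],\qquad \tilde Z_{ea}=\frac{2p^2}{\Phi}\left[\frac{\zeta^2(\lambda+1)(\lambda+\zeta)}{J}-\zeta\lambda+J\right].$$

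Adding the values at $\lambda=\pm i\omega$, Eq. (16) becomes

$$S_\phi=\frac{2\mu\,[n+\mathrm{Re}(e^{2i\phi}m)]}{|\Phi(i\omega)|^2},$$

where

$$n=J(1+x+J),\qquad m=\zeta(1+x)(x+\zeta^2)-2J(1+\zeta)x+J^2 .$$

Expanding with $\zeta+\zeta^*=1$ gives the identity

$$|m|^2-n^2=|\Phi|^2\,[E(1+x)-2J].\tag{B1}$$

The bound (29) is equivalent to $|m|\le n+|\Phi|^2/(6\mu)$. Squaring and using Eq. (B1) turns it into

$$|\Phi|^2\ge36\mu^2\left[E(1+x)-2J-\tfrac13D(1+x+J)\right].$$

Put $y=J/(1+x)$, which lies in $[0,J]$. It suffices to prove

$$\frac{|\Phi|^2}{1+x}\ \ge\ 36\mu^2\left[\left(\tfrac23-\mu\right)D-2y\right].\tag{B2}$$

With $T=D+J-y$, the left side equals $(T-x)^2+x(1+y)^2$. For $0\le\theta\le1/2$ we have $(T-x)^2+x\ge2\theta T-\theta^2$. Also $xy=J-y$ and $1\le4E=4(1-\mu)D$. Therefore

$$\frac{|\Phi|^2}{1+x}\ \ge\ 2\theta T-4\theta^2(1-\mu)D+2(J-y).\tag{B3}$$

The right sides of Eqs. (B3) and (B2) are affine in $y$, so we need only compare them at $y=0$ and $y=J$. Their differences there, divided by $D$, are

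$$\begin{aligned}D_0&=2\theta(1+\mu)-4\theta^2(1-\mu)+2\mu-24\mu^2+36\mu^3,\\ D_1&=2\theta-4\theta^2(1-\mu)-24\mu^2+108\mu^3 .\end{aligned}$$

For $\mu\ge1/6$, choose $\theta=1/2$. Then $D_0=4\mu(1-3\mu)^2\ge0$ and $D_1=\mu(1-6\mu)(1-18\mu)\ge0$.

For $\mu<1/6$, choose $\theta=1/4$. Since $24\mu^2\le4\mu$, we get $D_0\ge(1-5\mu)/4>0$. Since $24\mu^2-108\mu^3\le128/729$, we get $D_1\ge1/4-128/729>0$.

This proves Eq. (B2), and with it Eq. (29).
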